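\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}

\title[A short proof of the density bound]{A short proof of the density bound for triangle-free $4$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore and Smith-Roberge determined the $4$-critical graphs $G$ with $5v(G)-3e(G)-T(G)\geq -1$, where $T(G)$ is the largest number of vertex-disjoint triangles in $G$. They deduced that $e(G)\geq\frac{5v(G)+2}{3}$ when $G$ is $4$-critical and triangle-free. We give a short, self-contained proof of their full characterization. It needs no discharging, and it relies on neither the Kostochka--Yancey bound nor the description of the graphs attaining it.
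\end{abstract}
\maketitle

\section{Introduction}

A graph is \textit{$k$-colourable} if its vertices can be given $k$ colours so that adjacent vertices differ in colour. It is \textit{$4$-critical} if it is not $3$-colourable although each of its proper subgraphs is. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. Through Euler's formula, lower bounds on the density of $4$-critical graphs lead to colouring theorems for embedded graphs. For example, Kostochka and Yancey derived Gr\"otzsch's theorem \cite{Gro}, that triangle-free planar graphs are $3$-colourable, from the following bound.

\begin{thm}[Kostochka \& Yancey, \cite{KY1}]\label{ky}
If $G$ is $4$-critical, then $e(G)\geq\frac{5v(G)-2}{3}$.
\end{thm}

Liu and Postle \cite{LP} raised the constant from $-2$ to $+2$ for graphs of girth at least five. This implies that such graphs are $3$-colourable when they embed in the torus or the Klein bottle, as shown earlier by Thomassen \cite{Tho} and by Thomas and Walls \cite{TW}. Moore and Smith-Roberge then proved that it is enough to forbid triangles.

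\begin{thm}[Moore \& Smith-Roberge, \cite{MS}]\label{trianglefree}
If $G$ is $4$-critical and triangle-free, then
\[e(G)\geq\frac{5v(G)+2}{3}.\]
\end{thm}

This is a consequence of their main theorem, whose statement requires some definitions.

\begin{definition}
Let $T(G)$ be the largest number of vertex-disjoint triangles in $G$ (written $T^3(G)$ in \cite{MS}). Put $\rho(G):=5v(G)-3e(G)$. The \textit{potential} of $G$ is $p(G):=\rho(G)-T(G)$.
\end{definition}

\begin{definition}
A \textit{split} of a graph at a vertex $z$ is obtained by replacing $z$ with two non-adjacent vertices whose neighbourhoods partition $N(z)$ into two non-empty sets. To form an \textit{Ore composition} with \textit{edge side} $H_1$ and \textit{split side} $H_2$, delete an edge $ab$ of $H_1$, split $H_2$ at a vertex $z$, and identify the two new vertices with $a$ and $b$. The \textit{$4$-Ore} graphs are those built from copies of $K_4$ by Ore compositions.
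\end{definition}

The wheel $W_5$ is a $5$-cycle together with a vertex adjacent to all of it. The graph $T_8$ consists of two adjacent vertices $u_1,u_2$, three common neighbours of $u_1$ and $u_2$, and a further triangle joined to these three neighbours by a perfect matching. Let $\mathcal B$ be the smallest class that contains $T_8$ and contains every graph $G$ with $T(G)=2$ that is an Ore composition, in either order, of a member of $\mathcal B$ and a $4$-Ore graph.

\begin{thm}[Moore \& Smith-Roberge, \cite{MS}]\label{main}
Let $G$ be a $4$-critical graph. Then
\begin{itemize}
\item $p(G)=1$ if $G=K_4$,
\item $p(G)=0$ if $G$ is $4$-Ore and $T(G)=2$,
\item $p(G)=-1$ if $G$ is $4$-Ore and $T(G)=3$, or $G=W_5$, or $G\in\mathcal B$, and
\item $p(G)\leq-2$ in every other case.
\end{itemize}
\end{thm}

Each graph in the first three cases has a triangle, so Theorem \ref{trianglefree} follows. Our purpose is to give a simpler proof of Theorem \ref{main}. To our knowledge, the one in \cite{MS} is the only earlier proof.

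We first say what is borrowed. We use the potential method of Kostochka and Yancey \cite{KY1}, and we treat a minimum counterexample $G$ in the order introduced by Liu and Postle \cite{LP} and followed in \cite{MS}. That is, we exclude $K_4-e$, bound the potential of subgraphs, exclude pairs of vertices forced to share a colour, and identify two neighbours of a vertex of degree $3$. Our last colouring step is a shortened form of one in \cite[Section 6]{MS}.

The savings come from three changes.
\begin{enumerate}[(1)]
\item Once the vertices of degree $3$ are known to induce a forest, a theorem of Stiebitz \cite{Sti} gives $\rho(G)\leq0$, and hence $T(G)\leq1$. Knowing this \emph{before} the identification step removes the ``$M$-gadgets'' of \cite{MS}, and a degree count then replaces both discharging arguments. Stiebitz's theorem was applied to the density of critical graphs by Krivelevich \cite{Kri}. We prove the case that we use.
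\item We exclude triangles of vertices of degree $3$ by exploiting the symmetry among their three outside neighbours.
\item We run the induction with a subclass of $\mathcal B$ whose structure can be read off from its definition.
\end{enumerate}
As a result, two short lemmas take the place of the case analyses in \cite[Sections 2 and 3]{MS}. Moreover, the proof in \cite{MS} invokes Theorem \ref{ky} and the theorem that only $4$-Ore graphs attain that bound \cite{KY2}. Ours invokes neither.

Section \ref{exceptionalsection} deals with the graphs of large potential, and Section \ref{stiebitzsection} with Stiebitz's theorem. In Section \ref{minimumsection} we study a minimum counterexample, and in Section \ref{countingsection} we count its edges.

Graphs are finite and simple, and parallel edges created by identifying vertices are merged. From now on \textit{colouring} means proper $3$-colouring, \textit{disjoint} means vertex-disjoint, and a \textit{clique} is a non-empty set of pairwise adjacent vertices. We write $N[x]$ for $N(x)\cup\{x\}$. Recall that every graph with no colouring has a $4$-critical subgraph, and that $4$-critical graphs are connected and have minimum degree at least $3$.

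\section{Triangles in exceptional graphs}\label{exceptionalsection}

In this section we collect the facts we need about the graphs listed in Theorem \ref{main}.

\begin{definition}
A \textit{diamond} is a copy of $K_4-e$. Its \textit{spar} is the edge lying in both of its triangles, and its other two vertices are its \textit{tips}. A \textit{kite} of a graph $W$ is a diamond in $W$ such that both ends of the spar have degree $3$ in $W$. To \textit{insert a kite} in a graph is to form an Ore composition with that graph as split side and $K_4$ as edge side.
\end{definition}

The only Ore composition of two copies of $K_4$ is the \textit{Moser spindle} $M$. It consists of two kites that share one tip, and an edge joining their other tips.

\begin{lemma}\label{ore}
Let $W\neq K_4$ be $4$-Ore.
\begin{enumerate}[(i)]
\item For every clique $X$, the graph $W-X$ contains a triangle. Unless $W=M$ and $|X|\geq2$, it contains a kite of $W$ or two disjoint triangles.
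\item If $e$ is an edge such that $W-e$ has no diamond and $T(W-e)\leq2$, then $e$ is the spar of a kite of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $v(W)$. Let $W$ be an Ore composition of $4$-Ore graphs $H_1$ and $H_2$, with deleted edge $ab\in E(H_1)$ and split vertex $z\in V(H_2)$. Then $W=S_1\cup S_2$, where $S_1=H_1-ab$, the graph $S_2$ is a split of $H_2$, and the two have only the non-adjacent vertices $a,b$ in common. For $i\in\{1,2\}$ we have:
\begin{enumerate}[(A)]
\item if $H_i=K_4$, then $S_i$ contains a kite of $W$;
\item if $H_i\neq K_4$, then each of $S_i-a$ and $S_i-b$ contains a kite of $W$ or two disjoint triangles.
\end{enumerate}
Statement (A) holds by inspection. For (B), apply (i) inductively to $H_1-a$, $H_1-b$ or $H_2-z$. The ends of the spar of a kite found in this way are not adjacent to the deleted vertex, so they have the same neighbours in $W$ as in $H_i$.

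(i) Choose $\{i,j\}=\{1,2\}$ with $X\subseteq V(S_j)$. The clique $X$ contains at most one of $a,b$. By (A) and (B) we may assume that $H_i=K_4$ and, by symmetry, that $a\in X$. Now $H_1-a$ and $H_2-z$ are disjoint subgraphs of $W-a$. So $W-X$ contains a triangle of $H_i$ and, disjoint from it, the graph $H_j-X'$. Here $X'$ is the clique $X$, with $z$ in place of $a$ if $j=2$. The graph $H_j-X'$ has a triangle if $H_j\neq K_4$, by induction, and also if $H_j=K_4$ and $|X|=1$. In the remaining case $W=M$ and $|X|\geq2$.

(ii) Choose $\{i,j\}=\{1,2\}$ with $e\in E(S_j)$. Since $S_i$ has no diamond, (A) and (B) show that each of $S_i-a$ and $S_i-b$ has two disjoint triangles. No triangle contains both $a$ and $b$, so $T(W-e)\leq2$ forces $S_j-e$ to be triangle-free. By (A) and (B), it follows that $S_j$ contains a kite of $W$ with spar $e$.
\end{proof}

\begin{obs}\label{wheel}
For every edge $e$, the graph $W_5-e$ contains a diamond. Every split of $W_5$ contains a triangle.
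\end{obs}

\begin{proof}
Deleting a vertex of the $5$-cycle leaves a diamond. This settles everything except a split at the centre. In that case some two consecutive vertices of the $5$-cycle are joined to the same new vertex, because the cycle is odd.
\end{proof}

\begin{definition}
Let $\mathcal B_0$ be the smallest class that contains $T_8$ and contains every graph $G$ with $T(G)=2$ obtained by inserting a kite in a member of $\mathcal B_0$. Thus $\mathcal B_0\subseteq\mathcal B$. A graph is \textit{exceptional} if it is $4$-Ore, is $W_5$, or lies in $\mathcal B_0$.
\end{definition}

An Ore composition of $H_1$ and $H_2$ has $\rho=\rho(H_1)+\rho(H_2)-2$. Hence $\rho=2$ for $4$-Ore graphs and $\rho=1$ for graphs in $\mathcal B$. Also $\rho(W_5)=0$ and $T(W_5)=T(K_4)=1$. This gives the three equalities in Theorem \ref{main}. By Lemma \ref{ore}(i), a $4$-Ore graph other than $K_4$ has a triangle and a second triangle disjoint from it. So every exceptional graph has potential at most $1$, and is listed in Theorem \ref{main} if its potential is at least $-1$. It therefore remains to prove the following.

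\begin{thm}\label{reduced}
Every $4$-critical graph $G$ with $p(G)\geq-1$ is exceptional.
\end{thm}

\begin{lemma}\label{exceptional}
Let $W$ be exceptional.
\begin{enumerate}[(a)]
\item Let $X$ be a clique such that $W-X$ contains no kite of $W$. Then $T(W-X)\geq\rho(W)$, unless $W=K_4$, or $W=M$ and $|X|\geq2$.
\item If $xy$ is an edge such that $W-xy$ has no diamond and $T(W-xy)\leq\rho(W)$, then $N[x]=N[y]$.
\item If a split $W'$ of $W$ has no diamond and $T(W')\leq\min\{\rho(W),1\}$, then $W'$ contains a copy of $W-e$ for some edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W=W_5$, then (a) is trivial, and (b) and (c) are vacuous by Observation \ref{wheel}. If $W=K_4$, there is nothing to prove, since deleting an edge or splitting a vertex leaves a diamond. For any other $4$-Ore graph, (a) and (b) follow from Lemma \ref{ore}, and (c) is vacuous by Lemma \ref{ore}(i) applied to the split vertex.

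Now let $W\in\mathcal B_0$. Then $W$ has an edge $st$ and a triangle $\Delta$ such that $N[s]=N[t]$, the set $I=N[s]\setminus\{s,t\}$ is independent with $|I|\geq2$, and $\Delta$ avoids $N[s]$. Indeed, in $T_8$ take $st=u_1u_2$. If $W$ arises by inserting a kite at a vertex $z$ of $W_0\in\mathcal B_0$, take the spar of that kite and a triangle of $W_0-z$, which exists because $T(W_0)=2$.

If $X$ meets $\{s,t\}$, then $X\subseteq N[s]$, so $X$ avoids $\Delta$. Otherwise $X$ avoids a triangle $stu$ with $u\in I$. This proves (a).

In (b) and (c), the deleted edge or split vertex lies within $N[s]$, since no diamond survives. Thus $\Delta$ survives, and so none of the triangles $stu$ with $u\in I$ does. In (b) this forces $xy=st$. In (c) it forces the split vertex to be $s$ or $t$, say $s$, and the new vertex adjacent to $t$ to have no other neighbour. Deleting that vertex leaves a copy of $W-st$.
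\end{proof}

\section{A theorem of Stiebitz}\label{stiebitzsection}

Call a vertex of a $4$-critical graph $G$ \textit{low} if it has degree $3$. Let $L$ be the subgraph induced by the low vertices, and let $H=G-V(L)$. In this section we prove a special case of a theorem of Stiebitz. The induction in Claim \ref{hall} is modelled on the proof of Hall's theorem by Halmos and Vaughan \cite{HV}.

\begin{thm}[Stiebitz, \cite{Sti}]\label{stiebitz}
If $G$ is $4$-critical and $L$ is a non-empty forest, then $H$ has at most as many components as $L$.
\end{thm}

\begin{proof}
Take $\mathbb Z_3$ as the set of colours, and call the components of $L$ \textit{trees}. We work with a colouring $\phi$ of $H$ and a partition of $V(H)$ into \textit{parts}, with no edges between different parts. A \textit{shift} of $\phi$ is a colouring obtained by adding to the colours in each part a constant that depends on the part. A tree, or a family of trees, \textit{touches} the parts in which it has neighbours.

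A tree is \textit{safe} if every shift of $\phi$ extends to it. A safe tree stays safe when we replace $\phi$ by a shift or merge parts. If $\phi$ extends to every tree in some family, then merging all the parts touched by that family makes these trees safe.

\begin{claim}\label{onetree}
A tree $A$ that touches at least two parts can be made safe by shifting $\phi$ and then merging two parts.
\end{claim}

\begin{proof}
Put $A'=A$ and repeat the following for as long as possible. If $u$ has degree one in $A'$ and its two other neighbours lie in the same part, give $u$ a colour that neither of them has, and move $u$ from $A'$ into that part. The parts remain properly coloured with no edges between them, and $A'$ remains a tree touching the same parts.

At the end, some vertex $r$ of $A'$ has neighbours in two different parts: take any leaf of $A'$, or its only vertex. Shift so that two such neighbours agree in colour, and merge their parts. After any further shift we can colour $A'$ greedily in order of decreasing distance from $r$. Indeed, every vertex but $r$ has an uncoloured neighbour when its turn comes, and $r$ sees at most two colours. So $A$ is safe once the parts are restricted to $V(H)$ again.
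\end{proof}

\begin{claim}\label{hall}
Let $\mathcal A$ be a family of trees such that every non-empty $\mathcal K\subseteq\mathcal A$ touches more than $|\mathcal K|$ parts. Then some shift of $\phi$ extends to every tree in $\mathcal A$.
\end{claim}

\begin{proof}
We use induction on $|\mathcal A|$, the empty case being trivial. It suffices to make at least one tree of $\mathcal A$ safe while preserving the hypothesis for the remaining trees.

Suppose some non-empty $\mathcal J\subsetneq\mathcal A$ touches exactly $|\mathcal J|+1$ parts. By induction, shift $\phi$ so that it extends to the trees of $\mathcal J$, and make them safe by merging these parts. Let $\mathcal K\subseteq\mathcal A\setminus\mathcal J$ be non-empty. By the hypothesis for $\mathcal J\cup\mathcal K$, the family $\mathcal K$ touches at least $|\mathcal K|$ unmerged parts. So it touches more than $|\mathcal K|$ parts if it touches the merged one, and otherwise it is unaffected by the merger.

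If there is no such $\mathcal J$, then every non-empty $\mathcal K\subsetneq\mathcal A$ touches at least $|\mathcal K|+2$ parts. Make any one tree of $\mathcal A$ safe by Claim \ref{onetree}. The number of parts touched by each family drops by at most one.
\end{proof}

Now suppose the theorem fails, and take the components of $H$ as the parts. Let $\mathcal J$ be a maximal family of trees, possibly empty, that touches at most $|\mathcal J|$ parts. Since $G$ is connected, the family of all trees touches every part, so $\mathcal J$ omits some tree. By criticality, $H$ has a colouring $\phi$ that extends to the trees of $\mathcal J$. Make them safe by merging the parts they touch. By the maximality of $\mathcal J$, every non-empty family $\mathcal K$ of other trees touches more than $|\mathcal K|$ unmerged parts. Claim \ref{hall} now gives a colouring of $H$ that extends to every tree, and hence to $G$, a contradiction.
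\end{proof}

\section{Properties of a minimum counterexample}\label{minimumsection}

For the rest of the paper, $G$ is a counterexample to Theorem \ref{reduced} with as few vertices as possible. Thus $G$ is $4$-critical and not exceptional, and $T(G)\leq\rho(G)+1$. In particular, $G$ contains no $K_4$. Every smaller $4$-critical graph $W$ is exceptional or has $p(W)\leq-2$, and in either case $p(W)\leq1$. We will also use the values
\[\rho(K_1)=5,\qquad\rho(K_2)=7,\qquad\rho(K_3)=6,\]
and the fact that $\rho\geq9$ for non-complete graphs on two or three vertices.

\begin{lemma}\label{nodiamond}
The graph $G$ contains no diamond.
\end{lemma}

\begin{proof}
Suppose $D$ is a diamond in $G$, chosen to be a kite if possible, with spar $st$ and tips $x,y$. Since $G$ has no $K_4$, the diamond $D$ is induced. Identify $x$ and $y$ to a vertex $w$. The resulting graph has no colouring, so it has a $4$-critical subgraph $W$.

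Let $e$ be an edge of $G$ outside $D$. A colouring of $G-e$ gives $x$ and $y$ the same colour. After the identification it makes the image of $e$ monochromatic, but not the image of any other edge. Hence the edges outside $D$ have distinct images, and all of these lie in $W$.

Put $X=V(W)\cap\{w,s,t\}$. It follows that $W-X=G-V(D)$, and that the vertices of this graph have the same degrees in $W$ as in $G$. Since $G$ and $W$ have minimum degree at least $3$, we have $w\in X$, and each of $s,t$ lies in $X$ exactly when it is not low in $G$. Counting vertices, edges and triangles gives
\begin{equation}\label{diamondcount}
\rho(W)=\rho(G)-5+\rho(W[X])\qquad\text{and}\qquad T(W-X)\leq T(G)-1.
\end{equation}

\noindent\textbf{Case 1: $|X|=1$.}
Then $G$ is obtained from $W$ by inserting a kite at $w$. By \eqref{diamondcount}, $\rho(W)=\rho(G)$ and $T(W)\leq T(W-w)+1\leq T(G)$. So $p(W)\geq-1$, and $W$ is exceptional. If $W$ is $4$-Ore, then so is $G$. If $W\in\mathcal B_0$, then $2\leq T(G)\leq\rho(G)+1=2$, so $G\in\mathcal B_0$. If $W=W_5$, then $G-\{s,t\}$ has a triangle by Observation \ref{wheel}. This triangle is disjoint from $xst$ or from $yst$, so $p(G)\leq0-2$. Each outcome is a contradiction.

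\smallskip
\noindent\textbf{Case 2: $|X|\geq2$.}
Then $D$ is not a kite, so $G$ has no kite, and $W-X$ contains no kite of $W$. Since $W-w\subseteq G$, we have $T(W)\leq T(G)+1$. So \eqref{diamondcount} gives
\[1\geq p(W)\geq p(G)-6+\rho(W[X])\geq\rho(W[X])-7\geq-1.\]
Hence $W$ is exceptional and $X$ is a clique. Again by \eqref{diamondcount},
\begin{equation}\label{fewtriangles}
T(W-X)\leq\rho(G)=\rho(W)+5-\rho(W[X])<\rho(W),
\end{equation}
so $W$ is $K_4$ or $M$ by Lemma \ref{exceptional}(a).

Suppose $|X|=2$, say $X=\{w,s\}$. Then $T(W-X)=0$ by \eqref{fewtriangles}, so $W=K_4$ by Lemma \ref{ore}(i). Each of $x,y$ has a neighbour outside $D$, so we may name the vertices of $W-X$ as $a,b$ with $xa,yb\in E(G)$. Then $G$ is the wheel $W_5$ with centre $s$ and cycle $xtyba$, a contradiction.

So $|X|=3$. Since each of $x,y$ has a neighbour outside $D$, the vertex $w$ has degree at least $4$ in $W$. Thus $W=M$, the vertex $w$ is the shared tip, and $st$ is one of the two spars. Each of $x,y$ is adjacent to one end of the other spar, and these ends are different. Then $G=T_8$ with $\{u_1,u_2\}=\{s,t\}$, again a contradiction.
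\end{proof}

Next comes the usual gap lemma of the potential method. A \textit{low triangle} is a triangle of low vertices.

\begin{lemma}\label{gap}
If $F\subseteq G$ and $0<v(F)<v(G)$, then $p(F)\geq3$. If $p(F)=3$, then $F$ is obtained from $G$ by deleting one vertex or the vertices of a low triangle.
\end{lemma}

\begin{proof}
Adding an edge lowers the potential, so it suffices to treat induced subgraphs $F$. We use downward induction on $v(F)$. If $v(F)\leq3$, then $p(F)\geq5$, so let $v(F)\geq4$.

Take a colouring of $F$, and in $G$ identify each of its colour classes to a single vertex. The resulting graph is smaller than $G$ and has no colouring. Let $W$ be a $4$-critical subgraph of it, and let $X$ be the set of vertices of $W$ that represent colour classes. Then $1\leq|X|\leq3$, because $G-V(F)$ has a colouring. Let $F'$ be the subgraph of $G$ induced by $V(F)\cup V(W-X)$; it has more vertices than $F$. The edges of $W$ outside $W[X]$ come from distinct edges of $F'$ outside $F$, and $T(F')\geq T(F)+T(W-X)$. Therefore
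\begin{equation}\label{extension}
p(F)\geq p(F')+d,\qquad\text{where }d:=\rho(W[X])-\rho(W)+T(W-X).
\end{equation}

If $W=K_4$, then $d=4,5,4$ for $|X|=1,2,3$ respectively. We claim that $d\geq5$ for every other $W$. Since $T(W-X)\geq T(W)-|X|$, we have $d\geq(\rho(W[X])-|X|)-p(W)$. This is at least $3+2$ if $W$ is not exceptional, and at least $6-1$ if $X$ is not a clique. Otherwise Lemma \ref{exceptional}(a) applies, as $W-X\subseteq G$ has no diamond. It gives $d\geq\rho(W[X])\geq5$, unless $W=M$ and $|X|\geq2$. In that case $d\geq6-2+1$ by Lemma \ref{ore}(i). This proves the claim.

Now $p(F')\geq-1$ if $F'=G$, and $p(F')\geq3$ otherwise, by induction. So $p(F)\geq3$. If $p(F)=3$, then $F'=G$, $W=K_4$, $|X|\in\{1,3\}$, and equality holds in \eqref{extension}. In particular, the edges of $G$ outside $F$ correspond bijectively to the edges of $W$ outside $W[X]$. So $G-V(F)$ is a vertex or a triangle, and its vertices have degree $3$ in $G$.
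\end{proof}

\begin{definition}
Two distinct vertices of a proper induced subgraph $R$ of $G$ are \textit{tied} in $R$ if every colouring of $R$ gives them the same colour. (These are the \emph{identifiable pairs} of \cite{LP,MS}.)
\end{definition}

\begin{lemma}\label{tied}
The graph $G$ has no low triangle, and no two vertices are tied in an induced subgraph $R$ with $v(R)\leq v(G)-2$.
\end{lemma}

\begin{proof}
Suppose $x$ and $y$ are tied in such a subgraph $R$. They are non-adjacent, and $R+xy$ has a $4$-critical subgraph $W$, which contains $xy$. Put $F=W-xy\subseteq R$. By Lemma \ref{gap},
\[3\leq p(F)=\rho(W)+3-T(F),\]
so $T(F)\leq\rho(W)$. Hence $p(W)\geq\rho(W)-T(F)-1\geq-1$, and $W$ is exceptional. As $F$ has no diamond, $W\neq K_4$, and Lemma \ref{exceptional}(a) gives $T(F)\geq T(W-x)\geq\rho(W)$. Thus $p(F)=3$. By Lemmas \ref{gap} and \ref{exceptional}(b), we conclude:
\begin{itemize}
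\item[($*$)] $F$ is obtained from $G$ by deleting the vertices of a low triangle, $F+xy$ is $4$-critical, and $N_F(x)=N_F(y)$.
\end{itemize}
So it suffices to show that $G$ has no low triangle.

Suppose $C$ is one, and let $R=G-V(C)$. The vertices of $C$ have neighbours $x,y,z$ in $R$, one each, and these are distinct by Lemma \ref{nodiamond}. A colouring of $R$ extends to $C$ unless $x,y,z$ all have the same colour. So $x,y,z$ are pairwise tied in $R$. Apply ($*$) to the pairs $x,y$ and $x,z$; both times $F=R$, since $F\subseteq R$. We find that $R+xy$ is $4$-critical and that $N_R(z)=N_R(x)$. But then a colouring of $(R+xy)-z$ extends to $R+xy$ by giving $z$ the colour of $x$, a contradiction.
\end{proof}

\begin{cor}\label{forest}
Every triangle of $G$ has at most one low vertex, and $L$ is a forest.
\end{cor}

\begin{proof}
Suppose a triangle has low vertices $x$ and $y$. Their neighbours $x',y'$ outside the triangle are distinct by Lemma \ref{nodiamond}. By Lemma \ref{tied}, some colouring of $G-\{x,y\}$ gives $x'$ and $y'$ different colours. Each of $x,y$ has an available colour, and if each has only one, then these two colours differ. So the colouring extends to $G$, a contradiction.

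Now suppose $x_1\dots x_k$ is an induced cycle $C$ in $L$, and let $x_i'$ be the neighbour of $x_i$ outside $C$. By the first part, $x_1'\neq x_k'$. By Lemma \ref{tied}, some colouring of $G-V(C)$ gives them different colours. Give $x_1$ the colour of $x_k'$, and colour $x_2,\dots,x_k$ greedily in this order. This colours $G$, a contradiction.
\end{proof}

\begin{lemma}\label{identification}
Suppose $T(G)\leq1$. If $xyz$ is a path in $L$, then the two neighbours $a,b$ of $x$ other than $y$ are adjacent.
\end{lemma}

\begin{proof}
Suppose $ab\notin E(G)$, and let $R=G-\{x,y,z\}$. Since $L$ is a forest, $a,b\in V(R)$. A colouring of $R$ in which $a$ and $b$ agree would extend greedily to $z$, $y$ and $x$, in this order. So the graph obtained from $R$ by identifying $a$ and $b$ has a $4$-critical subgraph $W$. Choose for each edge of $W$ one edge of $R$ from which it arises, and let $W'\subseteq R$ be the graph formed by these edges. As $R$ has a colouring, $W'$ is not a copy of $W$. Hence $W'$ is a split of $W$, with new vertices $a$ and $b$.

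Let $F$ be $W'$ together with the path $axb$. It avoids $y$ and $z$, and $G$ has no low triangle, so Lemma \ref{gap} gives
\[4\leq p(F)\leq\rho(W)+10-6-T(W').\]
Thus $T(W')\leq\rho(W)$. Since $T(W)\leq T(W')+1$, it follows that $p(W)\geq-1$, and $W$ is exceptional. Moreover, $W'$ has no diamond and $T(W')\leq T(G)\leq1$. By Lemma \ref{exceptional}(c), $R$ contains a copy of $W-e$ for some edge $e$. The ends of $e$ in this copy are tied in $R$, contrary to Lemma \ref{tied}.
\end{proof}

\section{Counting edges}\label{countingsection}

In this section we show that $G$ does not exist.

\begin{proof}[Proof of Theorems \ref{reduced} and \ref{main}]
We have $\rho(G)\geq p(G)\geq-1$. So $L$ is non-empty, since minimum degree at least $4$ would give $\rho(G)\leq-v(G)$. By Corollary \ref{forest}, $L$ is a forest, say with $\ell$ vertices and $c$ components. It has $\ell-c$ edges, and so $3\ell-2(\ell-c)=\ell+2c$ edges join $L$ to $H$. Counting all edges, and summing the degrees of the vertices of $H$, we obtain
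\[\rho(G)=5v(H)-3e(H)-\ell-3c\qquad\text{and}\qquad4v(H)\leq2e(H)+\ell+2c.\]
Eliminating $\ell$ and $v(H)$ respectively gives
\begin{align}
\rho(G)&\leq v(H)-e(H)-c,\label{first}\\
4\rho(G)&\leq\ell-2c-2e(H)=\sum_A\bigl(v(A)-2\bigr)-2e(H),\label{second}
\end{align}
where $A$ ranges over the components of $L$.

The graph $H$ has at least $v(H)-e(H)$ components. So Theorem \ref{stiebitz} and \eqref{first} give $\rho(G)\leq0$. Hence $T(G)\leq1$, and Lemma \ref{identification} applies. Call a component of $L$ \textit{large} if it has at least three vertices.

\smallskip
\noindent\textbf{Case 1: $L$ has a large component.}
Let $x$ be an end of a three-vertex path in $L$. By Lemma \ref{identification} and Corollary \ref{forest}, $x$ forms a triangle with an edge of $H$. In particular $T(G)\geq1$, and $x$ is a leaf of $L$. So $L$ has no four-vertex path, and each large component $A$ is a star with $v(A)-1$ leaves. Each leaf of a large component forms a triangle with an edge of $H$, and different leaves give different edges because $G$ has no diamond. Hence $e(H)\geq\sum_{A\text{ large}}(v(A)-1)$, and \eqref{second} yields
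\[4\rho(G)\leq\sum_{A\text{ large}}\bigl(v(A)-2-2(v(A)-1)\bigr)<0.\]
Thus $\rho(G)\leq-1$ and $p(G)\leq-2$, a contradiction.

\smallskip
\noindent\textbf{Case 2: every component of $L$ is a vertex or an edge.}
Let $i$ be the number of isolated vertices of $L$. Since $\rho(G)\geq-1$, inequality \eqref{second} gives $i+2e(H)\leq4$. Choose a set $S$ of at most $e(H)$ vertices of $H$ meeting every edge of $H$. Then $|S|\leq2$, and $|S|\leq1$ if $i>0$. Give the vertices of $S$ distinct colours from $\{1,2\}$, and give the rest of $H$ colour $0$.

This colouring of $H$ extends to the isolated vertices of $L$, since it uses at most two colours if there are any. Let $xy$ be any other component of $L$. The colouring extends to $xy$ unless $x$ and $y$ see the same two colours in $H$. One of those colours would be non-zero, and so used on a single vertex. That vertex would form a triangle with $x$ and $y$, contrary to Corollary \ref{forest}. Hence $G$ has a colouring, and this contradiction completes the proof.
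\end{proof}

\end{document}
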